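\documentclass[11pt, letterpaper]{article}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{A Counting Proof of the Chernoff-type Bound for Empirical Relative Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Richardson bounded the moment generating function of the multinomial log-likelihood ratio by an explicit polynomial that is free of the true probability vector, and deduced a Chernoff-type tail bound. We give a short proof of their result in full generality. Their bounding sum is the expected number of solutions to a random system in which each trial is either assigned a category or told to copy a trial. Counting the solutions through the cycles of copying gives the polynomial directly. The proof uses no induction, differentiation, generating function or auxiliary summation identity, and it explains why the true probability vector drops out.
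\end{abstract}

\section{Introduction}
Let $X=(X_1,\dots,X_k)$ be the counts from $n\geq1$ independent trials, each falling into one of $k\geq2$ categories according to a probability vector $p\in\Delta^{k-1}$. With $\hat p=X/n$, the log-likelihood ratio of $\hat p$ against $p$ is
\begin{equation*}
n\D(\hat p\|p)=\sum_{i:\,X_i>0}X_i\log\frac{\hat p_i}{p_i}.
\end{equation*}
We consider bounds on its upper tail that hold for every $n$ and every $p$.

The method of types \cite{csiszar} bounds $\P(n\D(\hat p\|p)>t)$ by $\binom{n+k-1}{k-1}e^{-t}$, and Mardia et al.\ \cite{mardia} reduced the combinatorial factor. Agrawal \cite{agrawal} showed that the moment generating function (MGF) of the statistic is at most $(1-\lambda)^{-(k-1)}$ on $[0,1)$, by reducing to $k=2$ and evaluating a binomial sum. Guo and Richardson \cite{gr} evaluated the corresponding sum for every $k$. This gave them a sharper, polynomial bound on the MGF and a Chernoff bound. For concentration around the mean, which we do not treat, see \cite{agrawal2,bhatt}.

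Nearly all the work in \cite{gr} toward these bounds lies in evaluating the sum. An induction on $n$ shows that its derivatives in $p$ vanish, a special choice of $p$ then gives a recurrence in $(k,n)$, and a double induction solves the recurrence. We replace these three steps by computing one expectation in two ways. Theorems~\ref{thm:poly} and~\ref{thm:chernoff} below are Theorems~1 and~2 of \cite{gr}, and the first also contains their Proposition~1.

The value of the sum is itself classical. After rescaling, it is a multinomial Abel identity of the kind studied by Hurwitz \cite{hurwitz}, and it is recorded by Riordan \cite{riordan}. The idea of reading Abel-type sums as counts of mappings is also old; see Fran\c{c}on \cite{francon}, Knuth and Pittel \cite{knuth} and Pitman \cite{pitman}. Our proof uses that idea but none of their results. Section~\ref{sec:comparison} compares it with the earlier arguments.

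\section{Polynomial bound on the moment generating function}
Throughout, $x=(x_1,\dots,x_k)$ ranges over vectors of non-negative integers with sum $n$, $\binom{n}{x}$ is the multinomial coefficient, and $0^0=1$.

\begin{definition}[\cite{gr}]
For $p\in\Delta^{k-1}$ and $\lambda\in[0,1]$, let
\begin{equation*}
G_{k,n}(\lambda,p):=\sum_x\binom{n}{x}\prod_{i=1}^k\big[(1-\lambda)p_i+\lambda x_i/n\big]^{x_i}.
\end{equation*}
\end{definition}

As in \cite{agrawal,gr}, this sum dominates the MGF. Indeed, the inequality $a^{1-\lambda}b^{\lambda}\leq(1-\lambda)a+\lambda b$ gives
\begin{equation}\label{eq:mgf}
\E\, e^{\lambda n\D(\hat p\|p)}
=\sum_{x:\,\P(X=x)>0}\binom{n}{x}\prod_{i=1}^k\big[p_i^{1-\lambda}(x_i/n)^{\lambda}\big]^{x_i}
\leq G_{k,n}(\lambda,p).
\end{equation}

\subsection{Evaluation of $G_{k,n}$}

\begin{theorem}\label{thm:poly}
For all $k\geq2$, $n\geq1$, $p\in\Delta^{k-1}$ and $\lambda\in[0,1]$,
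\begin{equation}\label{eq:poly}
G_{k,n}(\lambda,p)=G_{k,n}(\lambda):=\sum_{m=0}^n\frac{n!}{n^m(n-m)!}\binom{m+k-2}{k-2}\lambda^m.
\end{equation}
\end{theorem}

\begin{proof}
Independently for each trial $j=1,\dots,n$, draw one instruction:
\begin{center}
\begin{tabular}{lll}
``$w_j=i$'' & with probability $(1-\lambda)p_i$, & for each category $i=1,\dots,k$;\\[2pt]
``$w_j=w_l$'' & with probability $\lambda/n$, & for each trial $l=1,\dots,n$, including $l=j$.
\end{tabular}
\end{center}
Let $N$ be the number of sequences $w\in\{1,\dots,k\}^n$ that obey all $n$ instructions. We compute $\E N$ twice.

\emph{By sequences.} There are $\binom{n}{x}$ sequences with category counts $x$. If such a sequence has $w_j=i$, it obeys the $j$th instruction with probability $(1-\lambda)p_i+\lambda x_i/n$. By independence, $\E N=G_{k,n}(\lambda,p)$.

\emph{By cycles.} Draw an arrow $j\to l$ when the $j$th instruction is ``$w_j=w_l$''. Following the arrows from any trial, we either stop at a trial whose category is prescribed or enter a cycle (possibly a loop). So a solution amounts to a free choice of one category for each cycle, all other entries being forced.

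Record this choice by letting $S_i$ be the union of the cycles given category $i$, for $i<k$; the remaining cycles have category $k$. A set is a union of cycles exactly when the arrows permute it. Hence $N$ is the number of tuples $(S_1,\dots,S_{k-1})$ of disjoint, possibly empty, sets of trials, each permuted by the arrows.

Fix sizes $|S_i|=y_i$ with total $m\leq n$. Each permutation of $S_i$ occurs with probability $(\lambda/n)^{y_i}$, and disjoint sets involve independent instructions. These sizes therefore contribute
\begin{equation*}
\underbrace{\frac{n!}{(n-m)!\,y_1!\cdots y_{k-1}!}}_{\text{number of disjoint tuples}}
\ \times\
\underbrace{y_1!\cdots y_{k-1}!\,(\lambda/n)^m}_{\text{chance that every set is permuted}}
=\frac{n!}{n^m(n-m)!}\,\lambda^m
\end{equation*}
to $\E N$. There are $\binom{m+k-2}{k-2}$ size vectors $(y_1,\dots,y_{k-1})$ with total $m$, so $\E N=G_{k,n}(\lambda)$.
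\end{proof}

The case $n=0$, also listed in \cite{gr}, is just the convention $G_{k,0}:=1$.

\begin{remark}
The proof shows that
\begin{equation}\label{eq:cycles}
G_{k,n}(\lambda,p)=\E\,k^{C},
\end{equation}
where $C$ is the number of cycles. The vector $p$ governs which categories are prescribed, but it has no influence on the arrows. This is why the sum does not depend on $p$.
\end{remark}

\subsection{Large $n$ limit}
The factor $n!/(n^m(n-m)!)=\prod_{j=0}^{m-1}(1-j/n)$ in \eqref{eq:poly} increases to one with $n$. By monotone convergence, for $0\leq\lambda<1$,
\begin{equation*}
G_{k,n}(\lambda)\nearrow\sum_{m\geq0}\binom{m+k-2}{k-2}\lambda^m=(1-\lambda)^{-(k-1)}.
\end{equation*}
This recovers Proposition~3 of \cite{gr} and, with \eqref{eq:mgf}, Agrawal's bound.

\section{Chernoff bound}

\begin{theorem}\label{thm:chernoff}
For all $k\geq2$, $n\geq1$, $p\in\Delta^{k-1}$ and $t>0$,
\begin{equation*}
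\P\big(n\D(\hat p\|p)>t\big)\leq\min_{\lambda\in[0,1]}e^{-\lambda t}\,G_{k,n}(\lambda).
\end{equation*}
\end{theorem}

\begin{proof}
For each $\lambda\in[0,1]$, Markov's inequality bounds the probability by $e^{-\lambda t}\,\E\,e^{\lambda n\D(\hat p\|p)}$. Apply \eqref{eq:mgf} and Theorem~\ref{thm:poly}.
\end{proof}

The closed-form tail bounds in Corollaries~1--3 of \cite{gr} follow by substituting their particular values of $\lambda$.

\section{Discussion}
Theorems~\ref{thm:poly} and~\ref{thm:chernoff} are now proved, and nothing in this section is needed for them.

\subsection{Comparison with other proofs}\label{sec:comparison}

\paragraph{Recurrences and generating functions.}
For $\lambda>0$, put $a_i=n(1-\lambda)p_i/\lambda$ and multiply \eqref{eq:poly} by $(n/\lambda)^n$. The result is
\begin{equation*}
\sum_x\binom{n}{x}\prod_{i=1}^k(a_i+x_i)^{x_i}
=\sum_{m=0}^n\binom{n}{m}\frac{(m+k-2)!}{(k-2)!}\,(a_1+\dots+a_k+n)^{n-m}.
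\end{equation*}
This is \cite[p.~25, Eq.~(35)]{riordan}, which Younsi \cite{younsi} applied to a problem in PAC-Bayesian learning. Quoting it would only move the difficulty elsewhere: Riordan develops it from recurrences for a larger family of Abel sums. Prodinger \cite{prodinger} gives a short derivation for $\lambda=1$, which relies on the series of the tree function and a change of variables in Cauchy's integral. The proof above needs only independence and elementary counting.

\paragraph{Finite differences.}
Chu \cite{chu} found a version of the identity with binomial coefficients in place of powers. V.~J.~W.~Guo \cite{vguo} proved that version using Vandermonde's convolution, a finite-difference formula and a reflection of the parameters. A scaling limit then gives \eqref{eq:poly}.

His computation can be shortened by applying it directly to $G_{k,n}$. We have not seen this written down, so we record it as an algebraic check. Let $q_i=(1-\lambda)p_i+\lambda x_i/n$, expand $q_k^{x_k}=(1-q_1-\dots-q_{k-1})^{x_k}$, and let $y_i$ be the total exponent of $q_i$. Then
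\begin{equation*}
G_{k,n}(\lambda,p)=\sum_{m=0}^n\frac{n!}{(n-m)!}\sum_{y_1+\dots+y_{k-1}=m}\ \prod_{i<k}\frac{1}{y_i!}\sum_{x_i=0}^{y_i}(-1)^{y_i-x_i}\binom{y_i}{x_i}q_i^{y_i}.
\end{equation*}
The innermost sum is the $y_i$th difference of a polynomial in $x_i$ with top term $(\lambda x_i/n)^{y_i}$. It equals $y_i!(\lambda/n)^{y_i}$, and \eqref{eq:poly} follows. On this route $p$ disappears through cancellation in alternating sums. The counting proof needs neither the expansion nor the difference formula, and all its terms are non-negative.

\paragraph{Mappings.}
The closest relatives of our argument are the combinatorial and probabilistic treatments of Abel and Hurwitz sums in \cite{francon,pitman}. For $\lambda=1$ the arrows form a uniform random mapping, and \eqref{eq:cycles} is the known interpretation of the tree polynomials of \cite{knuth} as cycle enumerators. Our contribution is the random system that handles every $\lambda$ and $p$ at once, together with the count in which the factorials $y_i!$ cancel. It avoids any enumeration of trees or forests and any use of the distribution of $C$. To our knowledge, the bound of \cite{gr} has not been proved in this way before.

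\subsection{Unequal weights}
The derivation of \eqref{eq:cycles} does not need the instructions to be identically distributed. This gives an extension in which each trial has its own law and its own weighted estimate.

\begin{proposition}
Let $W_1,\dots,W_n$ be independent, with $W_j\sim p^{(j)}\in\Delta^{k-1}$. Let $A$ be a fixed $n\times n$ row-stochastic matrix, and put $\hat p^{(j)}_i=\sum_l A_{jl}\mathbf{1}\{W_l=i\}$. For $0<\lambda<1$,
\begin{equation*}
\E\prod_{j=1}^n\Big(\hat p^{(j)}_{W_j}\big/p^{(j)}_{W_j}\Big)^{\lambda}\leq\det(I-\lambda A)^{-(k-1)}.
\end{equation*}
\end{proposition}

\begin{proof}
Give trial $j$ the instruction ``$w_j=i$'' with probability $(1-\lambda)p^{(j)}_i$, and ``$w_j=w_l$'' with probability $\lambda A_{jl}$. The inequality used in \eqref{eq:mgf} bounds the left side by $\E N$, and $N=k^C$ as before.

Now $k^C$ is the sum of $(k-1)^{|F|}$ over all families $F$ of cycles that are present. A cycle $c=(j_1,\dots,j_r)$ is present with probability $\pi_c=\lambda^rA_{j_1j_2}\cdots A_{j_rj_1}$. Disjoint cycles occur independently, and distinct overlapping cycles never occur together. Hence
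\begin{equation*}
\E\,k^C\leq\prod_c\big(1+(k-1)\pi_c\big)\leq\exp\Big((k-1)\sum_c\pi_c\Big).
\end{equation*}
Each cycle of length $r$ supplies $r$ of the non-negative terms of $\operatorname{tr}A^r$. Therefore $\sum_c\pi_c\leq\sum_{r\geq1}\lambda^r\operatorname{tr}(A^r)/r=-\log\det(I-\lambda A)$.
\end{proof}

Taking $p^{(j)}=p$ and $A_{jl}=1/n$ gives Agrawal's bound again.

\section{Conclusion}
The sum that Guo and Richardson use to bound the MGF is the expected number of solutions to $n$ random instructions. Only the cycles of copying leave any freedom in a solution, and their distribution does not involve $p$. One count of these cycles yields the explicit polynomial, and the Chernoff bound follows from Markov's inequality.

\end{document}
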